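\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{corollary}[theorem]{\sc Corollary}
\newtheorem{definition}[theorem]{\sc Definition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Bin}{Bin}

\begin{document}

\title[Panmixia and Homogamy in the Encounter-Mating Model]{Panmixia and Homogamy in the Stochastic Encounter-Mating Model: Time-Dependent Firing and Any Number of Types}
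\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
G\"un and Yilmaz characterized panmixia in their stochastic encounter-mating model for homogeneous Poisson and Bernoulli firing times, and homogamy in these two cases when there are two types. We characterize panmixia for all firing processes with independent increments: the species is panmictic if and only if, at every time, the matrix of probabilities that an isolated couple has not yet mated has rank at most one. Both implications fail for general firing processes. We also express the deviation from panmixia as a positively weighted sum of contributions from $2\times2$ blocks of types. In the Poisson and Bernoulli cases, this shows that a single panmictic population containing all types forces the species to be panmictic. It also characterizes homogamy for any number of types and any measure of similarity between them, with bounds that persist in the infinite population limit.
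\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

In the stochastic encounter-mating (SEM) model of G\"un and Yilmaz \cite{GY1}, which extends two models of Gimelfarb \cite{Gim}, females and males of $k$ types look for partners at random firing times. An encounter between a type-$i$ female and a type-$j$ male leads to a permanent pair with probability $p_{ij}$. The basic question is whether the types of the partners end up uncorrelated (panmixia), positively correlated (homogamy) or negatively correlated (heterogamy).

The main results of \cite{GY1} concern Poisson and Bernoulli firing times whose parameters are constant in time. In each case, all populations are panmictic exactly when a fine balance condition holds. For $k=2$, the direction in which this condition fails decides between homogamy and heterogamy. The extension of the latter result to $k\ge3$ is posed there as an open problem.

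We improve these results in three ways.
\begin{itemize}
\item[(i)] We characterize panmixia for every firing process with independent increments. The rates may vary arbitrarily over the breeding season, and continuous and discrete firing may be mixed. It turns out that homogamy in one part of the season can never be exactly compensated, in all populations, by heterogamy in another.
\item[(ii)] In the Poisson and Bernoulli cases, we characterize the panmixia of each individual population.
\item[(iii)] In the same two cases, we characterize homogamy for every $k$.
\end{itemize}

Sections \ref{model} and \ref{defs} contain the definitions, Section \ref{previous} discusses earlier work, and Section \ref{summary} describes the results. These are stated and proved in Section \ref{indsec} (independent increments), Section \ref{poisec} (Poisson) and Section \ref{bersec} (Bernoulli). Section \ref{lastsec} gives counterexamples to further extensions and lists open problems.

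\subsection{The SEM model}\label{model}

A \emph{population} consists of $x_i\ge0$ females of type $i$ and $y_j\ge0$ males of type $j$, where $i,j\in\{1,\dots,k\}$ and $\sum_ix_i=\sum_jy_j=n\ge1$. Each animal fires at the points of a locally finite simple point process on $(0,\infty)$. These processes are independent, and their laws depend only on sex and type. Either all females or all males fire infinitely often. A \emph{species} is specified by the firing laws and the preference matrix $P=(p_{ij})$, with $0<p_{ij}\le1$.

We describe the dynamics in the equivalent form given in \cite[Section 2.2]{GY1}. Everyone starts single. Whenever at least one single animal fires, a uniformly random perfect matching between the single females and the single males is drawn. Each pair of this matching that contains an animal firing at that moment becomes permanent with probability $p_{ij}$, where $ij$ is its type, independently of the other pairs. All other singles remain single.

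The \emph{pair-list} $\cL(t)$ is the set of permanent pairs formed in $[0,t]$, and $Q_{ij}(t)$ counts those of type $ij$. The last singles mate at an almost surely finite time $T$. The matrix $Q(T)$ is the \emph{mating pattern}, and we put $u^*_{ij}:=\E[Q_{ij}(T)]$. We write $Q^0$ for the table of pair types of a uniformly random perfect matching of the population.

\subsection{Panmixia, homogamy and heterogamy}\label{defs}

\begin{definition}[\cite{GY1}]
A population is panmictic if $u^*_{ij}=x_iy_j/n$ for all $i,j$. A species is panmictic if all of its populations are.
\end{definition}

For $k\ge3$, the meaning of homogamy depends on how the similarity of types is measured. We allow an arbitrary real matrix $C=(c_{ij})$ of similarity scores. Examples are the identity matrix and the negative of a metric on the types.

\begin{definition}
The excess similarity of a population is
$$\cE_C:=\sum_{i,j}c_{ij}\Big(u^*_{ij}-\frac{x_iy_j}{n}\Big).$$
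A species is weakly $C$-homogamous (resp.\ weakly $C$-heterogamous) if $\cE_C\ge0$ (resp.\ $\cE_C\le0$) for all of its populations.
\end{definition}

For $k=2$ and $C$ the identity, $\cE_C=2(u_{11}^*-x_1y_1/n)$, whose sign is what is studied in \cite{GY1}. Since $\cE_{-C}=-\cE_C$, it suffices to treat homogamy.

A \emph{block} is a tuple $e=(i,i';j,j')$ with $i<i'$ and $j<j'$. We write
$$\Delta_eC:=c_{ij}+c_{i'j'}-c_{ij'}-c_{i'j}\qquad\text{and}\qquad\nu_e:=x_ix_{i'}y_jy_{j'}.$$
The block is \emph{present} in a population if $\nu_e>0$.

\subsection{Previous results and related literature}\label{previous}

Suppose that type-$i$ females and type-$j$ males fire according to Poisson processes with constant rates $\alpha_i$ and $\beta_j$, and put $\pi_{ij}=p_{ij}(\alpha_i+\beta_j)$. G\"un and Yilmaz proved that the species is panmictic if and only if $\Delta_e\pi=0$ for all $e$ \cite[Corollary 3.7]{GY1}. This settled a conjecture of Gimelfarb \cite{Gim}. They obtained a multiplicative analogue for Bernoulli firing times \cite[Corollary 4.7]{GY1}, and the trichotomy for $k=2$ in both cases \cite[Theorems 3.9 and 4.9]{GY1}. Their necessity proofs use populations with $n=2$. For other firing laws, their results require $p_{ij}=1$ whenever $i\ne j$.

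In \cite{GY2}, they established the infinite population limit in the Poisson case. They showed that fine balance is sufficient for panmixia in this limit, and proved the limiting trichotomy for $k=2$ under the assumptions that $\pi_{12}=\pi_{21}$ and that the type frequencies agree between the sexes. In related models, Xie, Cheng and Zhou \cite{XCZ} observed by simulation that a closed population can mate assortatively without any preference for similar partners.

Two of our devices come from \cite{GY1}: assigning the partners in advance (proof of Theorem 2.6 there), and comparing the process with a uniform matching of the remaining singles (proof of Theorem 2.10 there). We also use the classical fact that additive functions of a permutation are, up to constants, eigenfunctions of the transposition Laplacian (cf.\ \cite{DS,Gro}), Mikusi\'nski's theorem on bounded moments (see \cite{MR}), and a correlation inequality of Johnson, Leader and Long \cite{JLL}. The last step of the proof of Theorem \ref{main} adapts the idea, from Yudovich's uniqueness theorem for the Euler equations \cite{Yud}, of working in $L^\gamma$ with $\gamma\to\infty$.

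\subsection{Summary of our results}\label{summary}

\subsubsection{Firing times with independent increments}
Let $S_{ij}(t)$ be the probability that a type-$i$ female and a type-$j$ male who are alone in the population have not mated by time $t$. Our main result, Theorem \ref{main}, says that the species is panmictic if and only if
\begin{equation}\label{FB}
S_{ij}(t)S_{i'j'}(t)=S_{ij'}(t)S_{i'j}(t)\qquad\text{for all $i,i',j,j'$ and all $t\ge0$.}
\end{equation}
The two characterizations in \cite{GY1} are the cases $S_{ij}(t)=e^{-\pi_{ij}t}$ and $S_{ij}(t)=(1-\pi_{ij})^{\lfloor t\rfloor}$. The difficult direction is necessity, since a condition at every time has to be extracted from terminal expectations. Populations with $n=2$ no longer suffice, and we use instead populations of all sizes that contain one rare female and one rare male.

Theorem \ref{master} decomposes $\cE_C$ over blocks when \eqref{FB} is not assumed. Theorem \ref{ordered} compares the laws of $Q(T)$ and $Q^0$ when the types are ordered.

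\subsubsection{Poisson firing times}
Here the decomposition reads
$$\cE_C=\sum_eW_e\,\Delta_eC\,\Delta_e\pi,$$
where $W_e$ does not depend on $C$, is positive if $e$ is present, and is zero otherwise. Hence a given population is panmictic if and only if $\Delta_e\pi=0$ for the blocks present in it (Theorem \ref{poione}). The species is weakly $C$-homogamous if and only if $\Delta_eC\,\Delta_e\pi\ge0$ for all $e$ (Theorem \ref{poihom}). Both criteria also hold for infinite populations, which removes the symmetry assumptions of \cite{GY2} (Corollary \ref{infinite}).

\subsubsection{Bernoulli firing times}
The same two criteria hold with $\Delta_e\pi$ replaced by the negative of the corresponding $2\times2$ minor of $(1-\pi_{ij})$ (Theorems \ref{berone} and \ref{berhom}).

\section{Firing times with independent increments}\label{indsec}

\subsection{Assumptions and further notation}

Throughout this section we assume:
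\begin{itemize}
\item[(Ind)] the firing process of each animal has independent increments.
\end{itemize}
Such a process is the union of a Poisson process with a diffuse intensity measure and independent Bernoulli trials at countably many fixed times \cite[Section 2.4]{DVJ}. It is determined by its mean measure, which is locally finite and has atoms of size at most $1$. We call this measure $\alpha_i(dt)$ for type-$i$ females and $\beta_j(dt)$ for type-$j$ males. No regularity is assumed; for example, the atoms may be dense.

An isolated type-$ij$ couple mates with the hazard measure
$$\Pi_{ij}(dt):=p_{ij}\big(\alpha_i(dt)+\beta_j(dt)-\alpha_i\{t\}\beta_j(dt)\big),$$
which has infinite total mass. Let a superscript $c$ denote the diffuse part of a measure, and put
$$q_{ij}(t):=1-\Pi_{ij}\{t\},\qquad S_{ij}(s,t):=e^{-\Pi^c_{ij}(s,t]}\prod_{s<u\le t}q_{ij}(u).$$
Then $S_{ij}(t)=S_{ij}(0,t)$, and $S_{ij}(s,t)\to0$ as $t\to\infty$. The \emph{imbalance} of a block $e=(i,i';j,j')$ is the signed measure $D_e$ given by
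$$D_e^c:=\Pi^c_{ij}+\Pi^c_{i'j'}-\Pi^c_{ij'}-\Pi^c_{i'j},\qquad D_e\{t\}:=q_{ij'}(t)q_{i'j}(t)-q_{ij}(t)q_{i'j'}(t).$$
It is the hazard measure of $S_{ij}S_{i'j'}$ minus that of $S_{ij'}S_{i'j}$.

\begin{definition}
The species satisfies the fine balance condition if \eqref{FB} holds.
\end{definition}

We next record the generator. Given a matrix $\pi$, a type-$i$ female $\varphi$ and a type-$j$ male $\mu$, write $\pi_{\varphi\mu}:=\pi_{ij}$. For $\pi\in[0,1]^{k\times k}$, let $\cK_\pi$ be the transition operator on pair-lists that draws a uniform matching of the singles and adds each of its pairs $\varphi\mu$ to the list independently with probability $\pi_{\varphi\mu}$. This operator is a polynomial in $\pi$ with constant term $I$. At a pair-list $\ell$ with $z\ge1$ single females, its linear term is
$$\cJ_\pi f(\ell)=\frac1z\sum_{\varphi,\mu\ \text{single}}\pi_{\varphi\mu}\big[f(\ell\cup\{\varphi\mu\})-f(\ell)\big].$$

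Away from the fixed atoms, animals fire one at a time, so a given couple of singles mates with intensity $\Pi^c_{\varphi\mu}(dt)/z$. At a fixed atom $t$, the pairs of the drawn matching become permanent independently with probabilities $\Pi_{\varphi\mu}\{t\}$. By (Ind), $\cL(\cdot)$ is therefore a finite-state Markov process with the operator-valued intensity measure
$$\cG(dt):=\cJ_{\Pi^c(dt)}+\sum_s\big(\cK_{\Pi\{s\}}-I\big)\delta_s(dt).$$
We use the standard facts about such processes \cite{GJ}. For every $f$,
\begin{equation}\label{mart}
f(\cL(t))-\int_{(0,t]}\big(\cG(ds)f\big)(\cL(s-))\quad\text{is a martingale.}
\end{equation}
The law of $\cL(t)$ is the unique solution of the corresponding forward equation. The function $v(t,\ell)=\E[f(\cL(T))\,|\,\cL(t)=\ell]$, defined by starting the process from $\ell$ at time $t$, solves the backward equation
\begin{equation}\label{backward}
v(s)-v(t)=\int_{(s,t]}\cG(du)\,v(u).
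\end{equation}

\subsection{Populations with one rare couple}\label{raresec}

In this subsection there are two types of each sex. Write $D$ for the imbalance of the only block, and
$$A(s,t):=S_{12}(s,t)S_{21}(s,t),\qquad B(s,t):=S_{11}(s,t).$$
Suppose that the singles at time $t$ are one type-$2$ female, one type-$2$ male, and $m\ge0$ type-$1$ animals of each sex. Let $w_m(t)$ be the probability that the two type-$2$ animals eventually mate with each other. Thus $w_0\equiv1$. Consider the binomial transform
$$\hat w_N(t):=\sum_{m=0}^N(-1)^m\binom Nm w_m(t),$$
and put $U_N:=(N+1)\hat w_N$, $d_0:=U_0=1$, and $d_N:=U_N-U_{N-1}$ for $N\ge1$. Then
\begin{equation}\label{cesaro}
\hat w_N=\frac{d_0+\dots+d_N}{N+1}.
\end{equation}
If these populations are panmictic for all $m$, then $w_m(0)=1/(m+1)$. In that case $\hat w_N(0)=1/(N+1)$, that is,
\begin{equation}\label{start}
d_N(0)=0\qquad\text{for all }N\ge1.
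\end{equation}
The next two lemmas do not assume \eqref{start}.

\begin{lemma}\label{evolution}
For $N\ge1$, $t>0$ and $0\le s\le t$,
\begin{align}
d_N(t-)&=q_{11}(t)^{N-1}\big[q_{12}(t)q_{21}(t)\,d_N(t)-D\{t\}\,\hat w_N(t)\big],\label{atom}\\
d_N(s)&=A(s,t)B(s,t)^{N-1}d_N(t)-\int_{(s,t]}A(s,u-)B(s,u)^{N-1}\hat w_N(u)\,D(du).\label{duhamel}
\end{align}
\end{lemma}

\begin{proof}
Write $q_{ij}=q_{ij}(t)$ and $q=q_{11}$. A uniform matching joins the two rare animals with probability $1/(m+1)$. Otherwise, both of them must stay single if they are ever to mate with each other. Hence
\begin{equation}\label{onestep}
(m+1)w_m(t-)=1-q_{22}+q_{22}\,\E\,w_{\Bin(m,q)}(t)+q_{12}q_{21}\,m\,\E\,w_{1+\Bin(m-1,q)}(t).
\end{equation}
For any sequence $(w_m)$ and $N\ge1$, the $N$th binomial transforms of the sequences
$$1,\qquad \E\,w_{\Bin(m,q)},\qquad m\,\E\,w_{1+\Bin(m-1,q)}$$
are, respectively,
$$0,\qquad q^N\hat w_N,\qquad Nq^{N-1}(\hat w_N-\hat w_{N-1})=q^{N-1}(d_N-\hat w_N).$$
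By linearity it is enough to check this for $w_m=x^m$, where $\hat w_N=(1-x)^N$ and it follows from the binomial theorem. Taking $q=1$ shows that $d_N$ is the transform of $(m+1)w_m$. Transforming \eqref{onestep} now gives \eqref{atom}.

This computation describes the action of $\cK_\pi$ for every $\pi$, so its linear term in $\pi$ describes the action of $\cJ_\pi$. By \eqref{backward}, the diffuse part of the Stieltjes measure of $d_N(\cdot)$ is thus
$$d_N\big((N-1)\Pi_{11}^c+\Pi_{12}^c+\Pi_{21}^c\big)+\hat w_ND^c.$$
Together with \eqref{atom} and the product rule, this shows that the Stieltjes measure of $u\mapsto A(s,u)B(s,u)^{N-1}d_N(u)$ is $A(s,u-)B(s,u)^{N-1}\hat w_N(u)D(du)$. This is \eqref{duhamel}.
\end{proof}

\begin{lemma}\label{bounded}
For every $t\ge0$, the sequences $(d_N(t))_{N\ge0}$ and $(\hat w_N(t))_{N\ge0}$ are bounded.
\end{lemma}

\begin{proof}
Since $0\le w_m\le1$, we have $|d_N|\le(N+1)2^N\le4^N$ at all times. Choose $t'>t$ with $B(t,t')\le1/4$, and let $\rho(s):=\max\{1,4B(s,t')\}$. Then $1\le\rho\le4$, and $B(s,u)\rho(u)\le\rho(s)$ for $s\le u\le t'$. Fix $N_0$ and put
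$$g(s):=\max_{0\le N\le N_0}|d_N(s)|\,\rho(s)^{-N}.$$
By \eqref{cesaro}, $|\hat w_N(u)|\le4g(u)\rho(u)^{N-1}$ for $1\le N\le N_0$. So \eqref{duhamel} gives
$$g(s)\le4+4\int_{(s,t']}g(u)\,|D|(du).$$
Gronwall's inequality yields $g(t)\le4\exp(4|D|(t,t'])$. This bound does not depend on $N_0$, and $\rho(t)=1$. The claim for $\hat w_N$ follows from \eqref{cesaro}.
\end{proof}

We need two facts from analysis. The first is the theorem on bounded moments (see \cite{MR}), whose classical proof we recall.

\begin{lemma}\label{moments}
Let $r\in L^1(0,1)$ and $b\in(0,1]$. If $\int_0^1y^Nr(y)\,dy=O(b^N)$ as $N\to\infty$, then $r=0$ almost everywhere on $(b,1)$.
\end{lemma}

\begin{proof}
Fix $x\in(b,1)$. Expanding the exponential shows that
$$\int_0^1\big(1-e^{-(y/x)^N}\big)r(y)\,dy=O\big(e^{(b/x)^N}-1\big)\to0.$$
By dominated convergence, the left side tends to $\int_x^1r$.
\end{proof}

\begin{lemma}\label{hardy}
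For $b\in[1/2,1]$, define an operator on functions on $(0,1)$ by
$$H_br(x):=\one_{\{x<b\}}\Big(\int_0^x\frac{r(y)}{b-y}\,dy-\frac1b\int_0^1r(y)\,dy\Big)+\one_{\{x>b\}}\int_x^1\frac{r(y)}{y-b}\,dy.$$
For $2\le\gamma<\infty$, its norm on $L^\gamma(0,1)$ is at most $2\gamma$. For $r\in L^\gamma(0,1)$ and $N\ge1$,
\begin{equation}\label{Hmoments}
\int_0^1x^NH_br(x)\,dx=\frac1{N+1}\sum_{j=1}^Nb^{N-j}\int_0^1y^jr(y)\,dy.
\end{equation}
\end{lemma}

\begin{proof}
By Hardy's inequality \cite[Theorem 328]{HLP}, the map $g\mapsto\int_x^\infty g(y)y^{-1}dy$ has norm $\gamma$ on $L^\gamma(0,\infty)$. Apply this on each side of $b$. The remaining rank-one term has norm at most $2\le\gamma$. By Fubini's theorem, the left side of \eqref{Hmoments} equals
$$\frac1{N+1}\int_0^1\Big(\frac{b^{N+1}-y^{N+1}}{b-y}-b^N\Big)r(y)\,dy,$$
which is the right side.
\end{proof}

\subsection{Fine balance and panmixia}

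\begin{theorem}\label{main}
Assume (Ind). The following are equivalent.
\begin{itemize}
\item[(a)] The species satisfies the fine balance condition.
\item[(b)] In every population, $\cL(T)$ is a uniformly random perfect matching.
\item[(c)] The species is panmictic.
\item[(d)] For all $i\ne i'$, $j\ne j'$ and $m\ge1$, the population with $x_i=y_j=m$, $x_{i'}=y_{j'}=1$ and no other animals is panmictic.
\end{itemize}
In this case, $\E[Q_{ij}(t)]=(1-S_{ij}(t))\,x_iy_j/n$ for every population and every $t\ge0$.
\end{theorem}

\begin{proof}
Assume (a). Draw a uniform perfect matching $\sigma$. Give its pairs independent mating times with survival functions $S_{\varphi\mu}$, and let $\tilde\cL(t)$ be the set of pairs that have mated by time $t$. For a pair-list $\ell$ and a perfect matching $\sigma_0\supset\ell$,
$$\PP\big(\sigma=\sigma_0,\ \tilde\cL(t-)=\ell\big)=\frac1{n!}\prod_{\varphi\mu\in\ell}\big(1-S_{\varphi\mu}(t-)\big)\prod_{\varphi\mu\in\sigma_0\setminus\ell}S_{\varphi\mu}(t-).$$
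By \eqref{FB}, this is unchanged when two pairs of $\sigma_0\setminus\ell$ exchange partners. So, given $\tilde\cL(t-)=\ell$, the matching $\sigma\setminus\ell$ of the singles is uniform. Given $\sigma$, its remaining pairs mate independently with hazards $\Pi_{\varphi\mu}(dt)$, and averaging this mechanism over a uniform $\sigma\setminus\ell$ gives $\cG(dt)$. Hence the law of $\tilde\cL(t)$ solves the forward equation, and it equals the law of $\cL(t)$. This proves the formula for $\E[Q_{ij}(t)]$ and, as $t\to\infty$, statement (b).

The implications (b)$\Rightarrow$(c)$\Rightarrow$(d) are clear. Assume now that (d) holds and that \eqref{FB} fails for some block. Label the two female types and the two male types of this block by $1$ and $2$. Section \ref{raresec} and \eqref{start} apply to each of the four such labelings. Let
$$t_0:=\inf\{t\ge0:\ S_{11}(t)S_{22}(t)\ne S_{12}(t)S_{21}(t)\}<\infty,\qquad V:=\Pi_{11}+\Pi_{22}.$$
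Exchanging the labels $1$ and $2$ in both sexes preserves $A$, $D$ and $V$, and exchanges $\Pi_{11}$ and $\Pi_{22}$. We call two labelings related in this way \emph{twins}.

Below, $K$ denotes constants that depend only on $p_*:=\min p_{ij}$ and may change from line to line. Since $\Pi_{ii}\ge p_*\alpha_i$ and $\Pi_{ii}\ge p_*\beta_i$, we have
\begin{equation}\label{dom}
\Pi_{12}+\Pi_{21}\le KV\qquad\text{and}\qquad|D|\le KV.
\end{equation}

\smallskip
\emph{Step 1: $D$ has no atom at $t_0$.} We may assume $t_0>0$. The two products in the definition of $t_0$ agree on $[0,t_0)$. Their common left limit at $t_0$ is positive, since otherwise both would vanish from $t_0$ on. Hence $D$ vanishes on $(0,t_0)$. By \eqref{start} and \eqref{duhamel}, for all four labelings,
\begin{equation}\label{leftzero}
d_N(t_0-)=0\qquad\text{for all }N\ge1.
\end{equation}
Suppose that $D\{t_0\}\ne0$, and write $q_{ij}=q_{ij}(t_0)$.

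If one of $q_{11}q_{22}$ and $q_{12}q_{21}$ is zero, label the types so that it is $q_{12}q_{21}$. Then \eqref{atom} gives $\hat w_1(t_0)=0$, that is, $w_1(t_0)=1$. This is impossible: when $m=1$, the first firing after $t_0$ creates a pair of type $12$ or $21$ with probability at least $p_*/2$.

Otherwise, label the types so that $q_{12}q_{21}>q_{11}q_{22}>0$, and put $\lambda:=D\{t_0\}/(q_{12}q_{21})\in(0,1)$. For this labeling and its twin, \eqref{atom} and \eqref{leftzero} give $U_N(t_0)-U_{N-1}(t_0)=\lambda U_N(t_0)/(N+1)$. Thus, for some $c>0$,
\begin{equation}\label{growth}
U_N(t_0)=\prod_{j=1}^N\Big(1-\frac{\lambda}{j+1}\Big)^{-1}\ge cN^\lambda.
\end{equation}
Let $t'$ be the first time at which $V(t_0,t']$ reaches a small positive level. By \eqref{dom}, the level can be chosen so that $|D|(t_0,t')\le\lambda/2$. Passing to the twin if necessary, we have $b:=B(t_0,t')<1$. Put
$$U_N^*:=\sup_{t_0\le s<t'}B(t_0,s)^{N-1}|U_N(s)|.$$
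Multiply \eqref{duhamel}, with $t=t'$, by $B(t_0,s)^{N-1}$. By Lemma \ref{bounded}, the boundary term and the possible atom at $t'$ contribute $O(b^{N-1})$. Since $U_N=U_{N-1}+d_N$, we obtain
$$U_N^*\le U_{N-1}^*+O(b^{N-1})+\frac{\lambda}{2(N+1)}U_N^*\qquad(N\ge2).$$
Iteration gives $U_N^*=O(N^{\lambda/2})$, which contradicts \eqref{growth}.

\smallskip
\emph{Step 2: Choice of parameters.} By Step 1, the two products agree at $t_0$. They are positive there, for the same reason as before. By \eqref{atom} and \eqref{leftzero}, or by \eqref{start} if $t_0=0$, we get $d_N(t_0)=0$ for $N\ge1$. We move the origin of time to $t_0$. Then \eqref{start} still holds, and $D$ is nonzero on every interval $(0,t]$. From now on we work with a pair of twin labelings, and we write $A(t)=A(0,t)$ and $B(t)=B(0,t)$.

Fix $t_1>0$ with $V(0,t_1]$ small enough that $A,B\ge1/2$ on $[0,t_1]$ for both twins. On this interval, define
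$$\theta(dt):=\frac{A(t-)}{A(t)}D(dt),\qquad\Theta(t):=\theta(0,t],\qquad M(t):=\sup_{s\le t}|\Theta(s)|.$$
These are the same for both twins, and $|\theta|\le KV$. Moreover, $M(t)>0$ for $t>0$, and $M(t)\to0$ as $t\downarrow0$. For each twin, put
$$\chi:=A/B^2,\qquad G(t):=\int_{(0,t]}\chi(s)\,\theta(ds).$$
We have $\chi(0)=1$, and the total variation of $\chi$ on $[0,t_1]$ is at most $KV(0,t_1]$. After decreasing $t_1$, integration by parts gives
\begin{equation}\label{GTheta}
|G(t)-\Theta(t)|\le M(t)/2\qquad(t\le t_1).
\end{equation}

Next, take a small $t_2\in(0,t_1)$, which will eventually tend to $0$, and set
$$\varepsilon:=M(t_2),\qquad\gamma:=\log(1/\varepsilon),\qquad t^+:=\inf\{u>t:\ V(t,u]\ge\varepsilon^2\}\quad(0<t\le t_2).$$
The map $t\mapsto t^+$ is nondecreasing, and
\begin{equation}\label{plus}
V(t,t^+)\le\varepsilon^2\le V(t,t^+].
\end{equation}
As $t_2\downarrow0$, we have $\varepsilon\to0$, $\gamma\varepsilon\to0$ and $V(t_2,t_1]\to V(0,t_1]>0$. So we may assume that $\gamma\ge2$, that $t_2^+\le t_1$, and that
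\begin{equation}\label{smallmass}
|\theta|[t,t^+)\le2\varepsilon+K\varepsilon^2\le3\varepsilon\le\frac1{8\gamma}\qquad(0<t\le t_2).
\end{equation}

\smallskip
\emph{Step 3: A moment representation.} For each twin, consider the following linear equation in $L^\gamma(0,1)$:
\begin{equation}\label{volterra}
r_t=\int_{(0,t]}\big(\chi(s)\one_{(0,B(s))}+H_{B(s)}r_s\big)\,\theta(ds),\qquad0\le t<t_2^+.
\end{equation}
By \eqref{smallmass}, the atoms of $|\theta|$ in $(0,t_2^+)$ have size at most $1/(8\gamma)$. So this interval can be cut into finitely many intervals of $|\theta|$-mass at most $1/(4\gamma)$. On each of them, the right side of \eqref{volterra} is a contraction by Lemma \ref{hardy}. Hence there is a unique bounded solution. For $t\le t_2^+$, let $r_{t-}$ be the same integral taken over $(0,t)$.

By \eqref{Hmoments}, the moments $a_N(t):=\int_0^1y^Nr_t(y)\,dy$, $N\ge1$, satisfy
$$a_N(t)=\frac1{N+1}\int_{(0,t]}\Big(A(s)B(s)^{N-1}+\sum_{j=1}^NB(s)^{N-j}a_j(s)\Big)\theta(ds).$$
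By \eqref{cesaro}, \eqref{start} and \eqref{duhamel}, the functions $AB^{N-1}d_N$ satisfy the same triangular system. Its solution is unique by the same contraction argument, so
$$a_N(t)=A(t)B(t)^{N-1}d_N(t).$$
Lemma \ref{bounded} gives $a_N(t)=O(B(t)^N)$ for fixed $t$. Because of the factor $q_{11}(t)^{N-1}$ in \eqref{atom}, it also gives $a_N(t-)=O(B(t)^N)$. By Lemma \ref{moments},
\begin{equation}\label{support}
r_t\ \ (t<t_2^+)\quad\text{and}\quad r_{t-}\ \ (t\le t_2^+)\quad\text{vanish almost everywhere on }(B(t),1).
\end{equation}

\smallskip
\emph{Step 4: The contradiction.} Define
$$F(t):=2\gamma\sum_{\text{twins}}\int_{(0,t]}\|r_s\|_\gamma\,|\theta|(ds).$$
By Lemma \ref{hardy}, $F(t)$ bounds the norm of the part of \eqref{volterra} that involves $H$. The other part equals $G(t)$ on $(0,B(t))$. By \eqref{GTheta} and \eqref{support},
\begin{equation}\label{rbound}
\|r_t\|_\gamma\le2M(t)+F(t)\qquad(t<t_2^+).
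\end{equation}

Let $0<t\le t_2$. By \eqref{plus}, one of the twins has $\Pi_{11}(t,t^+]\ge\varepsilon^2/2$. For this twin, the interval $(B(t^+),B(t))$ has length at least $\varepsilon^2/4$. On this interval $r_{t^+-}$ vanishes by \eqref{support}. The part of $r_{t^+-}$ that does not involve $H$ differs there from $G(t)$ by at most $KV(t,t^+)\le K\varepsilon^2$. Taking $L^\gamma$ norms over the interval gives
$$|G(t)|\le K\varepsilon^2+(4/\varepsilon^2)^{1/\gamma}F(t^+-).$$
Our choice of $\gamma$ makes $(4/\varepsilon^2)^{1/\gamma}\le2e^2$. By \eqref{GTheta},
$$|\Theta(t)|\le M(t)/2+K\big(\varepsilon^2+F(t^+-)\big).$$
The right side is nondecreasing in $t$, so it follows that
\begin{equation}\label{Mbound}
M(t)\le K\big(\varepsilon^2+F(t^+-)\big).
\end{equation}

For $s\in[t,t^+)$ we have $M(s)\le M(t)+K\varepsilon^2$. Therefore \eqref{smallmass}, \eqref{rbound} and \eqref{Mbound} imply
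$$F(t^+-)-F(t-)\le K\gamma\varepsilon\big(\varepsilon^2+F(t^+-)\big).$$
If $t_2$ is small, then $K\gamma\varepsilon\le1/2$, and hence $\varepsilon^2+F(t^+-)\le2(\varepsilon^2+F(t-))$. Inserting this into \eqref{Mbound} and \eqref{rbound}, we get, for both twins,
\begin{equation}\label{closed}
M(t)+\|r_t\|_\gamma\le K\big(\varepsilon^2+F(t-)\big)\qquad(0<t\le t_2).
\end{equation}
Thus $F(t)\le K\gamma\int_{(0,t]}(\varepsilon^2+F(s-))\,V(ds)$ for $t\le t_2$. By Gronwall's inequality and \eqref{closed},
$$\varepsilon=M(t_2)\le K\varepsilon^2e^{K\gamma V(0,t_2]}=K\varepsilon^{2-KV(0,t_2]}.$$
As $t_2\downarrow0$, we have $V(0,t_2]\to0$ and $0<\varepsilon\to0$, so this inequality eventually fails. Hence (d) implies (a).
\end{proof}

\subsection{The deviation from panmixia}

Let $f$ be a function of perfect matchings, and let $h(\ell)$ be its average over the perfect matchings that contain $\ell$. Letting $t\to\infty$ in \eqref{mart} gives
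\begin{equation}\label{dynkin}
\E[f(\cL(T))]-h(\emptyset)=\lim_{t\to\infty}\E\int_{(0,t]}\big(\cG(ds)h\big)(\cL(s-)).
\end{equation}
We write $\Cov_\ell$ for covariance with respect to a uniform matching $\sigma$ of the singles of $\ell$, with $f$ evaluated at $\ell\cup\sigma$. For a matrix $\pi$ and a set $\sigma$ of pairs, $\pi(\sigma)$ and $\pi^\sigma$ denote the sum and the product of $\pi_{\varphi\mu}$ over $\varphi\mu\in\sigma$. Two matchings are \emph{neighbors} if they differ by a single exchange of partners.

\begin{lemma}\label{drift}
Let $\ell$ have $z\ge1$ single females, and put $q_{ij}=1-\pi_{ij}$. Then
\begin{align}
\cJ_\pi h(\ell)&=\Cov_\ell\big(f,\pi(\sigma)\big),\label{driftJ}\\
(\cK_\pi-I)h(\ell)&=-\sum_\kappa\frac{(z-|\kappa|)!}{z!}\,\pi^\kappa\,\Cov_{\ell\cup\kappa}\big(f,q^\sigma\big),\label{driftK}
\end{align}
where $\kappa$ runs over the partial matchings of the singles. For any matrix $C$ and any function $g$,
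\begin{equation}\label{dirichlet}
\Cov_\ell\big(C(\sigma),g(\sigma)\big)=\frac1{z\cdot z!}\sum_{\{\sigma,\sigma'\}\ \mathrm{neighbors}}\big(C(\sigma)-C(\sigma')\big)\big(g(\sigma)-g(\sigma')\big).
\end{equation}
\end{lemma}

\begin{proof}
The covariance of $f$ and $\one_{\{\varphi\mu\in\sigma\}}$ is $(h(\ell\cup\{\varphi\mu\})-h(\ell))/z$. This gives \eqref{driftJ}.

In one step of $\cK_\pi$, the set of accepted pairs is $\kappa$ and the set of discarded pairs is $\sigma$ with probability $\pi^\kappa q^\sigma/z!$. The drawn matching $\kappa\cup\sigma$ is uniform, so
$$(\cK_\pi-I)h(\ell)=\sum_\kappa\sum_\sigma\frac{\pi^\kappa q^\sigma}{z!}\big[h(\ell\cup\kappa)-f(\ell\cup\kappa\cup\sigma)\big].$$
This is \eqref{driftK}.

Let $\bar C$ be the mean of $C(\sigma)$. Then $z\bar C$ is the sum of $c_{\varphi\mu}$ over all couples of singles. Summing over the neighbors $\sigma'$ of $\sigma$, we find
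$$\sum_{\sigma'}\big(C(\sigma)-C(\sigma')\big)=(z-1)C(\sigma)-\big(z\bar C-C(\sigma)\big)=z\big(C(\sigma)-\bar C\big).$$
Multiplying by $g(\sigma)/(z\cdot z!)$ and summing over $\sigma$ gives \eqref{dirichlet}.
\end{proof}

A \emph{foursome} is a set of two females and two males. Let $\nu_e(t)$ be the number of foursomes of singles at time $t$ whose types form the block $e$, so that $\nu_e(0)=\nu_e$.

\begin{theorem}\label{master}
Assume (Ind). For every population there are functions $\omega_e$ with
$$n^{-3}\,\E[\nu_e(t-)]\le\omega_e(t)\le\tfrac14\,\E[\nu_e(t-)]$$
such that, for every matrix $C$,
\begin{equation}\label{formula}
\cE_C=\sum_e\Delta_eC\int_{(0,\infty)}\omega_e(t)\,D_e(dt).
\end{equation}
The integrals converge absolutely. If $n=2$, the upper bound on $\omega_e$ is an equality.
\end{theorem}

\begin{proof}
Take $f(\sigma)=C(\sigma)$, so that the left side of \eqref{dynkin} is $\cE_C$. A pair of neighbors is specified by a foursome and a matching $\tau$ of the other singles. In \eqref{dirichlet}, a foursome contributes nothing unless its types form a block.

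Fix $\ell$ and a foursome of singles with block $e$. By \eqref{driftJ} and \eqref{dirichlet}, it contributes
$$\Delta_eC\,D_e^c(dt)\,\frac{(z-2)!}{z\cdot z!}$$
to the diffuse part of $(\cG(dt)h)(\ell)$. At an atom $t$, put $\pi=\Pi\{t\}$ and apply \eqref{dirichlet} to each covariance in \eqref{driftK}. The foursome then contributes
$$\Delta_eC\,D_e\{t\}\sum_{\kappa,\tau}\frac{\pi^\kappa q^\tau}{(2+|\tau|)\,z!},$$
where $\kappa$ and $\tau$ are disjoint and $\kappa\cup\tau$ is a perfect matching of the other singles. Since $\sum_{\kappa,\tau}\pi^\kappa q^\tau=(z-2)!$, the coefficient of $\Delta_eC\,D_e(dt)$ lies in both cases between $1/(z^2(z-1))$ and $1/(2z(z-1))$. So it belongs to $[n^{-3},1/4]$, and it equals $1/4$ if $z=2$. Let $\omega_e(t)$ be the expected sum of these coefficients over the foursomes counted by $\nu_e(t-)$. Then \eqref{dynkin} becomes \eqref{formula}.

It remains to check convergence. By \eqref{mart}, the probability that $\varphi$ and $\mu$ mate with each other is at least
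$$\frac1n\int\PP(\varphi\text{ and }\mu\text{ are single at }t-)\,\Pi_{\varphi\mu}(dt),$$
so this integral is finite. As $|D_e|\le\Pi_{ij}+\Pi_{ij'}+\Pi_{i'j}+\Pi_{i'j'}$, it follows that $\int\omega_e\,d|D_e|<\infty$.
\end{proof}

When the types are ordered, we can compare distributions and not just means. Call a function of contingency tables \emph{concordance increasing} if it is a nondecreasing function of the corner sums $\sum_{i\le a,\,j\le b}Q_{ij}$, $1\le a,b\le k$.

\begin{theorem}\label{ordered}
Assume (Ind). If $D_e$ is a nonnegative measure for every block $e$, then $\E[f(Q(T))]\ge\E[f(Q^0)]$ for every population and every concordance increasing $f$.
\end{theorem}

\begin{proof}
List the animals of each sex in nondecreasing order of type. Matchings of any set of singles then become permutations. Call a function of permutations \emph{increasing} if it never decreases when two inverted entries are swapped. By \cite[Theorem 1]{JLL}, applied to level sets, any two increasing functions have nonnegative covariance under the uniform measure.

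Swapping two inverted entries does not decrease any corner sum, so $f$ is increasing. If $\pi(t)$ is the density of $\Pi^c$ with respect to a dominating measure, then $\Delta_e\pi(t)\ge0$ for all $e$ and almost every $t$. So the sum of $\pi_{\varphi\mu}(t)$ over $\sigma$ is increasing. At an atom, $D_e\{t\}\ge0$ for all $e$ shows that $-q(t)^\sigma$ is increasing. Hence \eqref{driftJ} and \eqref{driftK} are nonnegative, and \eqref{dynkin} gives the result.
\end{proof}

\section{Poisson firing times}\label{poisec}

\subsection{Panmixia of a single population}

In this section we assume:
\begin{itemize}
\item[(Poi)] the firing processes are Poisson with constant rates $\alpha_i$ and $\beta_j$, where $\alpha_i+\beta_j>0$ for all $i,j$.
\end{itemize}
Put $\pi_{ij}:=p_{ij}(\alpha_i+\beta_j)$, and let $\pi_{\min}$ and $\pi_{\max}$ be the smallest and largest of these numbers. Then $D_e(dt)=\Delta_e\pi\,dt$. Each single animal mates at a rate in $[\pi_{\min},\pi_{\max}]$, so
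$$\nu_e\exp(-4\pi_{\max}t)\le\E[\nu_e(t)]\le\nu_e\exp(-\pi_{\min}t).$$
With $W_e:=\int_0^\infty\omega_e(t)\,dt$, Theorem \ref{master} becomes
\begin{equation}\label{poiformula}
\cE_C=\sum_eW_e\,\Delta_eC\,\Delta_e\pi,\qquad\frac{\nu_e}{4\pi_{\max}n^3}\le W_e\le\frac{\nu_e}{4\pi_{\min}}.
\end{equation}

\begin{theorem}\label{poione}
Assume (Poi). Every population satisfies
\begin{equation}\label{stability}
\sum_{i,j}\pi_{ij}\Big(u^*_{ij}-\frac{x_iy_j}{n}\Big)\ge\frac1{4\pi_{\max}n^3}\sum_e\nu_e\,(\Delta_e\pi)^2.
\end{equation}
A population is panmictic if and only if $\Delta_e\pi=0$ for every block present in it. In particular, if one population containing all female and male types is panmictic, then so is the species.
\end{theorem}

\begin{proof}
Taking $C=\pi$ in \eqref{poiformula} gives \eqref{stability}, and hence necessity. Conversely, if $\Delta_e\pi=0$ whenever $\nu_e>0$, then \eqref{poiformula} gives $\cE_C=0$ for every $C$.
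\end{proof}

\subsection{Full characterization of homogamy in the $k\times k$ case}

\begin{theorem}\label{poihom}
Assume (Poi), and let $C$ be any real $k\times k$ matrix. The following are equivalent.
\begin{itemize}
\item[(a)] $\Delta_eC\,\Delta_e\pi\ge0$ for every block $e$.
\item[(b)] In every population, $\sum_{i,j}c_{ij}Q_{ij}(T)$ stochastically dominates $\sum_{i,j}c_{ij}Q^0_{ij}$.
\item[(c)] The species is weakly $C$-homogamous.
\end{itemize}
In this case, a population has $\cE_C>0$ if and only if $\Delta_eC\,\Delta_e\pi>0$ for some block present in it.
\end{theorem}

\begin{proof}
Assume (a), and let $f$ be a nondecreasing function of $C(\sigma)$. Then $(f(\sigma)-f(\sigma'))(\pi(\sigma)-\pi(\sigma'))\ge0$ for all neighbors $\sigma,\sigma'$. By \eqref{driftJ}, and \eqref{dirichlet} with $\pi$ in place of $C$, we have $\cJ_\pi h\ge0$. So \eqref{dynkin} gives (b). Clearly (b) implies (c). If (c) holds, apply \eqref{poiformula} to a population in which $e$ is the only block present; this gives (a). The last claim also follows from \eqref{poiformula}.
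\end{proof}

The simplest notion of similarity is equality of types.

\begin{corollary}\label{diagonal}
Assume (Poi). The following are equivalent.
\begin{itemize}
\item[(a)] $\pi_{ii}+\pi_{i'j'}\ge\pi_{ij'}+\pi_{i'i}$ for all $i,i',j'$.
\item[(b)] $u^*_{ii}\ge x_iy_i/n$ for every $i$ and every population.
\item[(c)] $\sum_iu^*_{ii}\ge\sum_ix_iy_i/n$ for every population.
\end{itemize}
\end{corollary}

\begin{proof}
Apply Theorem \ref{poihom} to the indicator matrix of each diagonal entry, and to the identity matrix. In both cases the resulting sign conditions are those in (a).
\end{proof}

Suppose that $n\to\infty$ with $x_i/n\to\xi_i$ and $y_j/n\to\eta_j$. By \cite[Theorem 2.5]{GY2}, $Q(T)/n$ converges almost surely, in a suitable coupling, to a deterministic matrix $Q^\infty$ that depends only on $\xi$, $\eta$ and $\pi$. As in \cite{GY2}, we call $(\xi,\eta)$ an infinite population.

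\begin{corollary}\label{infinite}
Assume (Poi).
\begin{itemize}
\item[(a)] $Q^\infty_{ij}=\xi_i\eta_j$ for all $i,j$ if and only if $\Delta_e\pi=0$ for every block with $\xi_i\xi_{i'}\eta_j\eta_{j'}>0$.
\item[(b)] $\sum_{i,j}c_{ij}(Q^\infty_{ij}-\xi_i\eta_j)\ge0$ for every infinite population if and only if $\Delta_eC\,\Delta_e\pi\ge0$ for all $e$.
\item[(c)] If $k=2$ and $\xi_1\xi_2\eta_1\eta_2>0$, then $Q_{11}^\infty-\xi_1\eta_1$ is negative, zero or positive according as $\pi_{11}+\pi_{22}-\pi_{12}-\pi_{21}$ is.
\end{itemize}
\end{corollary}

\begin{proof}
Approximate $(\xi,\eta)$ by populations that contain only the types of positive limiting frequency. By bounded convergence, $\cE_C/n\to\sum_{i,j}c_{ij}(Q^\infty_{ij}-\xi_i\eta_j)$. In \eqref{poiformula}, $W_e=0$ for the absent blocks, while for the others
$$\liminf_{n\to\infty}\frac{W_e}{n}\ge\frac{\xi_i\xi_{i'}\eta_j\eta_{j'}}{4\pi_{\max}}>0.$$
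This gives (c) and the sufficiency of the conditions in (a) and (b). For necessity, take $C=\pi$ in (a), and an infinite population supported on a single block in (b).
\end{proof}

\section{Bernoulli firing times}\label{bersec}

\subsection{Panmixia of a single population}

In this section we assume:
\begin{itemize}
\item[(Ber)] the animals fire independently at the times $1,2,\dots$ with constant probabilities $\alpha_i$ and $\beta_j$, where $\alpha_i+\beta_j>0$ for all $i,j$.
\end{itemize}
Put
$$\pi_{ij}:=p_{ij}(\alpha_i+\beta_j-\alpha_i\beta_j),\qquad q_{ij}:=1-\pi_{ij},\qquad\delta_e:=q_{ij'}q_{i'j}-q_{ij}q_{i'j'}.$$
Then $D_e$ consists of an atom of size $\delta_e$ at each positive integer $t$. We have $\nu_e(1-)=\nu_e$ and $\E[\nu_e(t-)]\le\nu_e(1-\pi_{\min})^{t-1}$. With $W_e:=\sum_{t\ge1}\omega_e(t)$, Theorem \ref{master} becomes
\begin{equation}\label{berformula}
\cE_C=\sum_eW_e\,\Delta_eC\,\delta_e,\qquad\frac{\nu_e}{n^3}\le W_e\le\frac{\nu_e}{4\pi_{\min}}.
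\end{equation}

\begin{theorem}\label{berone}
Assume (Ber). A population is panmictic if and only if $\delta_e=0$ for every block present in it. Moreover, suppose that along some sequence of populations $x_i/n\to\xi_i>0$, $y_j/n\to\eta_j>0$ and $u^*_{ij}/n\to\xi_i\eta_j$ for all $i,j$. Then the species is panmictic.
\end{theorem}

\begin{proof}
Sufficiency is immediate from \eqref{berformula}. For the remaining claims, choose $\varepsilon\in(0,1)$ smaller than the square of every positive $q_{ij}$, and put $c_{ij}:=-\log\max\{q_{ij},\varepsilon\}$. Replacing the zero entries of $q$ by $\varepsilon$ leaves the positive products of two entries unchanged, and keeps the other products smaller than all of these. Hence $\Delta_eC\,\delta_e>0$ whenever $\delta_e\ne0$. By \eqref{berformula},
$$\frac{\cE_C}{n}\ge\sum_e\frac{\nu_e}{n^4}\,\Delta_eC\,\delta_e,$$
with nonnegative terms. If the population is panmictic, the left side is $0$, so $\delta_e=0$ for the blocks present. In the asymptotic setting, the left side tends to $0$ while each $\nu_e/n^4$ has a positive limit, so all $\delta_e$ vanish.
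\end{proof}

\subsection{Full characterization of homogamy in the $k\times k$ case}

\begin{theorem}\label{berhom}
Assume (Ber), and let $C$ be any real $k\times k$ matrix. The species is weakly $C$-homogamous if and only if $\Delta_eC\,\delta_e\ge0$ for every block $e$. In this case, a population has $\cE_C>0$ if and only if $\Delta_eC\,\delta_e>0$ for some block present in it.
\end{theorem}

\begin{proof}
This follows from \eqref{berformula}. For necessity, use populations with only one block present.
\end{proof}

\begin{remark}
Part (b) of Theorem \ref{poihom} has no Bernoulli analogue for general $C$. Take $k=3$ and one animal of each sex and type, with $\pi_{ii}=1/2$ and $\pi_{ij}=1$ for $i\ne j$. Let $c_{ij}$ be $0$, $-1$ or $1$ when $j-i$ is congruent to $0$, $1$ or $2$ modulo $3$, respectively. Then $\Delta_eC\,\delta_e=0$ for all $e$. However, the lowest total score $-3$ has probability $\frac16\big/\big(1-\frac1{48}\big)=\frac8{47}$, which exceeds its probability $\frac16$ under $Q^0$.
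\end{remark}

For ordered types, the comparison of distributions does hold in both cases.

\begin{corollary}\label{ordcor}
Assume (Poi) (resp.\ (Ber)). We have $\E[f(Q(T))]\ge\E[f(Q^0)]$ for every population and every concordance increasing $f$ if and only if $\Delta_e\pi\ge0$ (resp.\ $\delta_e\ge0$) for every block $e$.
\end{corollary}

\begin{proof}
Sufficiency is Theorem \ref{ordered}. For necessity, apply Theorem \ref{poihom} (resp.\ \ref{berhom}) to each corner sum.
\end{proof}

For example, let $\pi_{ij}=a_ib_j$ with $a$ and $b$ increasing. Then $\Delta_e\pi=\delta_e=(a_{i'}-a_i)(b_{j'}-b_j)>0$, and Corollary \ref{ordcor} applies. This is a rigorous instance of assortment without a preference for similar partners, the effect simulated in \cite{XCZ}.

\section{Some concluding remarks, observations and open problems}\label{lastsec}

In the three examples below, $k=2$ and the females never fire. In the first two, $p_{ij}=p_i$ with $0<p_2<p_1<1$, the males fire only at integer times, and we consider the population with one animal of each sex and type. Put
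$$a:=1-\frac{p_1+p_2}{2},\qquad b:=(1-p_1)(1-p_2).$$
All four animals remain single through a round with probability $1$, $a$ or $b$ when zero, one or two males fire, respectively. Deterministic firing times satisfy (Ind). So, conditionally on the firing times, Theorem \ref{master} gives
\begin{equation}\label{two}
u^*_{11}-\frac12=\frac{p_1-p_2}{4}\sum_{t\ge1}s_t\,\PP\big(\cL(t-)=\emptyset\big).
\end{equation}
Here $s_t=1$ if only the type-$1$ male fires at $t$, $s_t=-1$ if only the type-$2$ male does, and $s_t=0$ otherwise.

\subsubsection*{One population does not suffice when the rates vary}
Let type-$1$ males fire at time $1$ with probability $\beta=1/(2-a)$, let type-$2$ males fire at time $2$, and let all males fire at $3,4,\dots$. Then (Ind) holds. The sum in \eqref{two} has mean $\beta(1-a)-(1-\beta)=0$, so the population is panmictic. But \eqref{FB} fails at $t=1$, so the species is not panmictic by Theorem \ref{main}. Thus neither Theorem \ref{berone} nor the trichotomy of \cite{GY1} extends to time-dependent parameters.

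\subsubsection*{Without (Ind), fine balance is not sufficient}
Let all males fire at $4,5,\dots$. Before time $4$, let the firing set of a type-$1$ male be $\{1\}$, $\{2\}$ or $\{1,3\}$, each with probability $1/3$. Let that of a type-$2$ male be $\{1\}$ with probability $2/3$ and $\{2,3\}$ with probability $1/3$. For each $t$, the number of firings up to time $t$ has the same law for both types. So $S_{ij}(t)$ does not depend on $j$, and \eqref{FB} holds. The sum in \eqref{two} takes the following values, where columns correspond to the type-$1$ male and rows to the type-$2$ male:
$$\begin{array}{c|ccc}
&\{1\}&\{2\}&\{1,3\}\\\hline
\{1\}&0&a-1&b\\
\{2,3\}&1-a-a^2&-b&1-a
\end{array}$$
Its mean is $(b-a^2)/9$. Hence $u_{11}^*-\frac12=-(p_1-p_2)^3/144\ne0$.

If we instead give both male types the same one of these two laws, then $P$ and $S(\cdot)$ are unchanged, and the species is panmictic by symmetry. So, for general firing times, no condition on $P$ and $S(\cdot)$ can characterize panmixia.

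\subsubsection*{Without (Ind), fine balance is not necessary}
Let $p_{1j}=(j+1)/4$ and $p_{2j}=j/4$. A type-$j$ male fires at the points of a rate-$1$ Poisson process on $(0,1]\cup(2,\infty)$, and repeats each firing from $(0,1]$ one unit of time later. He also fires at the points of an independent Poisson process of rate $j/4$ on $(1,2]$. Then $\log S_{ij}(2)=-2p_{ij}+p_{ij}^2-jp_{ij}/4$. This gives
$$S_{11}(2)S_{22}(2)=e^{-1/16}S_{12}(2)S_{21}(2),$$
so \eqref{FB} fails.

Nevertheless, the species is panmictic. Almost surely, no two males fire at the same time. Let $\xi(s)$ be the proportion of type $1$ among the single females just before time $s$. Given the firing times, the likelihood of a path of $\cL$ on $[0,t)$ is a product over the males. A type-$j$ male who is still single contributes the factor $1-j/4-\xi(s)/4$ for each of his firing times $s<t$. Let $t\in(1,2]$ and condition on the path. His firings in $[t-1,1]$ then form a Poisson process with intensity $1-j/4-\xi(s)/4$. So his conditional firing rate at time $t$ is
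$$\rho(t)=\Big(1-\frac j4-\frac{\xi(t-1)}4\Big)+\frac j4=1-\frac{\xi(t-1)}4,$$
whatever his type. At all other times the rate is $\rho(t)=1$. Therefore, in the filtration of $\cL$, the process $h(\cL(t))$ has drift $\rho(t)\cJ_Ph(\cL(t-))$. This vanishes by \eqref{driftJ}, because $p_{11}+p_{22}=p_{12}+p_{21}$ makes $P(\sigma)$ constant. As $f$ is arbitrary, $\cL(T)$ is uniform in every population.

\subsubsection*{Open problems}
We have no characterization of panmixia for firing processes with memory. In the last example, the mating rates conditional on the past of $\cL$ are balanced along every path, and we do not know whether this is necessary in general. For time-dependent rates, Theorem \ref{master} shows that the species is weakly $C$-homogamous if every $\Delta_eC\,D_e$ is a nonnegative measure, but we have no matching necessary condition. Finally, we have only bounded the weights $W_e$. The problem of finding a closed formula for $u^*_{ij}$, raised in \cite{GY1}, remains open.

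\end{document}
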